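\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{obs}{Remark}[section]
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hE}{\hat E}
\newcommand{\he}{\hat e}

\title{Stabilization of heterodimensional cycles of arbitrary co-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when two saddles in a heterodimensional cycle can be placed, by a $C^1$-small perturbation, robustly in the same chain recurrence class. This was understood when their indices differ by one. We prove that it can be done for any difference of indices, provided that the non-transverse intersection of their invariant manifolds contains two orbits. One orbit is not enough in general. The saddles become joined by a chain of robust cycles through all the intermediate indices. As a consequence, the conclusion holds for every cycle in which the saddle of smaller index has a Lyapunov stable homoclinic class.
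\end{abstract}

\maketitle

\section{Introduction}

A heterodimensional cycle puts two saddles with different stable dimensions in one chain recurrence class. One of the two connections of the cycle is not transverse, so most perturbations destroy it. The \emph{stabilization problem} asks whether some perturbation keeps the two saddles together in a robust way. Its answer tells us when distinct homoclinic classes can merge, and so which indices can appear in a single class.

The problem is well understood when the stable dimensions differ by one. For a larger difference there are two new difficulties. Orbits passing near the cycle may escape along the central directions, so there need be no saddles of intermediate index to work with. Moreover, the usual way of making one step robust uses up the non-transverse connection, which is needed again at the next step.

We show here how to make one step while keeping that connection. The main tool is taken from Potrie's work on Lyapunov stable homoclinic classes \cite{Po}. There, the index of a periodic orbit with a weak eigenvalue is changed by means of Gourmelon's version of Franks' lemma \cite{Go}, so that a connection carried by its strong stable manifold survives. We apply this to an orbit which carries four connections at once.

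\subsection{Context of the problem}

Let $M$ be a closed manifold of dimension $d$. All perturbations are taken in $\Diff^1(M)$. A \emph{saddle} is a hyperbolic periodic orbit which is neither a sink nor a source, and its \emph{index} is its stable dimension. Two saddles $P,Q$ with
$$\ind Q=s,\qquad \ind P=s+k,\qquad k\geq 1,$$
form a \emph{cycle of co-index $k$} if $W^u(Q)\cap W^s(P)$ and $W^u(P)\cap W^s(Q)$ are both nonempty. We write the cycle as $(P,Q)$, with the larger index first. The orbits in $W^u(P)\cap W^s(Q)$ are called \emph{fragile}. A cycle between two hyperbolic basic sets is defined in the same way, and it is \emph{robust} if their continuations form a cycle for every nearby diffeomorphism.

Bonatti and D\'iaz proved that cycles of co-index one are approximated by robust cycles, and asked how these are related to the initial saddles \cite[Question 1.9]{BD}. The question was taken up in \cite{BDK}, with the merging of homoclinic classes as a stated motivation.

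\begin{quest}\label{Q}
Given a cycle $(P,Q)$, when is there a perturbation for which the continuations of $P$ and $Q$ are robustly in the same class?
\end{quest}

In co-index one, Bonatti, D\'iaz and Kiriki \cite{BDK} showed that two fragile orbits suffice, and so does a transverse homoclinic orbit of one of the saddles. There are cycles with a single fragile orbit that cannot be stabilized \cite{BD2}. Li and Turaev \cite{LT} developed the co-index one theory in higher regularity.

For co-index two, Barrientos, D\'iaz, Ki, Lizana and P\'erez \cite{BDKLP} obtained robust cycles from what they call non-escaping cycles. Whether the resulting hyperbolic sets lie in a common class, and whether that class contains the initial saddles, is left open there (their Question 1). The results of \cite{ABCDW} do produce all intermediate indices, but they start from saddles which already share a homoclinic class of a generic diffeomorphism. We do not know of any earlier stabilization theorem in co-index greater than one.

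\subsection{Definitions and statement of results}

Two saddles whose indices differ by one are \emph{linked} if they belong to basic sets forming a robust cycle. We say that a cycle $(P,Q)$ of $f$, of co-index $k$, \emph{can be stabilized in steps} if there are diffeomorphisms $g$ arbitrarily close to $f$ with saddles
$$Q_g=R_0,\ R_1,\ \dots,\ R_k=P_g,\qquad \ind R_i=s+i,$$
such that $R_{i-1}$ and $R_i$ are linked for every $i$. For $k=1$ this is the notion of stabilization in \cite{BDK}.

\begin{teo}\label{main}
Every cycle with at least two fragile orbits, of any co-index, can be stabilized in steps.
\end{teo}

No assumption is made on eigenvalues, domination or homoclinic classes. The case $k=1$ is \cite[Corollary 1]{BDK}, and by \cite{BD2} the theorem is false with one fragile orbit in place of two. It gives the following answer to Question \ref{Q}.

\begin{cor}\label{corclass}
If $f$ has a cycle $(P,Q)$ with two fragile orbits, then $f$ is in the closure of an open set $\mathcal U$ such that $P_g$ and $Q_g$ are in the same chain recurrence class for every $g\in\mathcal U$. For generic $g\in\mathcal U$ the homoclinic classes of $P_g$ and $Q_g$ coincide and contain saddles of every index from $s$ to $s+k$.
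\end{cor}

\begin{proof}
Being linked is an open condition, and linked saddles are in the same chain recurrence class. For generic $g$, the chain recurrence class of a saddle is its homoclinic class \cite{BC}.
\end{proof}

The second fragile orbit need not be present at the start. So the cycles that cannot be stabilized are very isolated.

\begin{cor}\label{corisol}
Let $(P,Q)$ be a cycle, $x\in W^u(Q)\cap W^s(P)$ and $y\in W^u(P)\cap W^s(Q)$. If $\overline{W^u(P)}\cap\overline{W^s(Q)}$ contains a non-periodic point $z$ outside the orbits of $x$ and $y$, then the cycle can be stabilized in steps.
\end{cor}

\begin{proof}
The union of $P$, $Q$ and the orbits of $x$ and $y$ is compact and misses the orbit of $z$. The connecting lemma (property a5 of Appendix A) creates a second fragile orbit without touching this set.
\end{proof}

A compact invariant set is \emph{Lyapunov stable} if it has arbitrarily small forward invariant neighborhoods. Such a set contains the unstable manifolds of its periodic orbits.

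\begin{cor}\label{corlyap}
A cycle $(P,Q)$ can be stabilized in steps whenever the homoclinic class $H(Q)$ is Lyapunov stable for $f$, or $H(P)$ is Lyapunov stable for $f^{-1}$.
\end{cor}

\begin{proof}
By symmetry we consider the first case. Then $H(Q)$ contains $W^u(Q)$, hence $P$, hence $W^u(P)$. So $W^u(P)\subset \overline{W^s(Q)}$. As $W^u(P)$ contains uncountably many non-periodic orbits, Corollary \ref{corisol} applies.
\end{proof}

Theorem \ref{main} will be deduced from a criterion which needs only one fragile orbit. A saddle has \emph{simple spectrum} if its eigenvalues are real with pairwise distinct moduli. We write $W^{ss}_i$ and $W^{uu}_i$ for strong stable and strong unstable manifolds of dimension $i$. A cycle $(P,Q)$ is \emph{strong} if $P$ has simple spectrum and
$$W^{ss}_{s}(P)\cap W^u(Q)\neq\emptyset,\qquad s=\ind Q .$$
The two manifolds have complementary dimensions, so this intersection can be made transverse.

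\begin{teo}\label{strong}
Every strong cycle can be stabilized in steps.
\end{teo}

\begin{obs}
For $k\geq2$ we obtain a chain of $k$ robust cycles of co-index one. We do not claim a single robust cycle of co-index $k$. Nor do we classify the cycles with one fragile orbit. In particular, Question 1 of \cite{BDKLP}, which concerns such cycles and also involves a robust cycle of co-index two, is not settled here.
\end{obs}

\subsection{Idea of the proof}

Start with a strong cycle. We first find two orbits from $Q$ to $P$ that leave $Q$ along the same codimension one strong unstable leaf. Both arrive along $W^{ss}_{s+1}(P)$, and one of them arrives along $W^{ss}_s(P)$.

We close one of the two through the fragile orbit. This gives a periodic orbit $R$ of long period whose $(s+1)$-th eigenvalue is bounded away from $0$ and $\infty$. The other orbit carries the strong unstable manifold of $R$ to $W^s(Q)$. Orbits arriving along $W^{ss}_s(P)$ leave $P$ with essentially no central displacement from $W^u(P)$. For this reason the fragile orbit is not lost: it ends either at $R$ or at $Q$.

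All the connections of $R$ lie in its strong manifolds. So, as in \cite{Po}, we can give $R$ index $s+1$ and keep them. Then $(R,Q)$ is a cycle of co-index one, which \cite{BDK} stabilizes, while $(P,R)$ becomes a strong cycle of co-index $k-1$. An induction proves Theorem \ref{strong}. For Theorem \ref{main}, we spend one of the two fragile orbits to make the cycle strong.

Several ideas are borrowed. The affine models and the balancing of the times spent near the two saddles come from \cite{BD,BDK}; see also \cite{LT}. Gourmelon's lemma was used to create cycles inside homoclinic classes in \cite{BCDG}. The role of strong invariant manifolds in preventing escape from a cycle is pointed out in \cite{BDKLP}.

\subsection{Organization of the paper}

In section \ref{tools} we state the two results we rely on and study the periodic orbits that follow a cycle once. Theorem \ref{strong} is proved in section \ref{secstrong} and Theorem \ref{main} in section \ref{secmain}. Appendix A lists the standard perturbations a1--a5 used along the way.

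\section{Periodic orbits following a cycle}\label{tools}

\subsection{Two perturbation results}

In the next statement, stable and unstable manifolds count as strong manifolds of maximal dimension.

\begin{teo}[{\cite[Theorems 2 and 4]{Go}}]\label{gourmelon}
Let $\mathcal O$ be a periodic orbit of $f$ and $U$ a neighborhood of $\mathcal O$. Let $K_1,\dots,K_l$ be compact sets disjoint from $U$, each contained in a strong stable or strong unstable manifold of $\mathcal O$.
\begin{itemize}
\item[(a)] Let $(\mathcal A_t)_{t\in[0,1]}$ be a path of linear cocycles over $\mathcal O$, starting at $Df$, along which the strong directions of the corresponding dimensions exist. Suppose that $\mathcal A_t^{\pm1}$ stays at distance less than $\delta$ from $\mathcal A_0^{\pm1}$. Then there is a $\delta$-perturbation $g$, equal to $f$ on $\mathcal O$ and outside $U$, such that $Dg=\mathcal A_1$ over $\mathcal O$ and each $K_j$ lies in the strong manifold of the same type and dimension for $g$.
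\item[(b)] Suppose the period of $\mathcal O$ exceeds a constant depending only on $f$ and $\delta$. Then there is a $\delta$-perturbation which preserves $\mathcal O$, $f|_{M\setminus U}$ and the sets $K_j$ in the same sense, and for which the eigenvalues of $\mathcal O$ are real, with unchanged moduli.
\end{itemize}
\end{teo}

We always use this as follows. Suppose $\zeta\in W^{ss}_i(\mathcal O)$ lies on the unstable manifold of another saddle. We take a disc around $\zeta$ in $W^{ss}_i(\mathcal O)$ as one of the sets $K_j$, and we choose $U$ away from the closure of the backward orbit of $\zeta$. Then the intersection survives, and it stays transverse if it was so. The same applies to $W^{uu}_i(\mathcal O)$ and to any finite number of connections. We may also choose $U$ away from any given compact set disjoint from $\mathcal O$.

\begin{teo}[{\cite[Theorem 1]{BDK}}]\label{bdk}
Suppose $f$ has a cycle of co-index one in which one of the saddles has a transverse homoclinic orbit. Then there is $g$ arbitrarily close to $f$ for which the two saddles are linked.

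Moreover, let $\Gamma$ be the union of the two saddles, the homoclinic orbit and one heteroclinic orbit in each direction, and let $V$ be a neighborhood of $\Gamma$. Then $g$ can be chosen so that the saddles remain linked under any modification of $g$ outside $V$.
\end{teo}

The second paragraph is not part of the statement in \cite{BDK}, but it is the form in which the theorem is proved there. The basic sets, and the discs whose intersections make the cycle robust, are all built from orbits that stay near $\Gamma$. Compare the discussion of local stabilization in \cite[Section 1.1]{LT}.

\subsection{Affine models}

Let $(P,Q)$ be a cycle. Fix $p\in P$, $q\in Q$ and an even common multiple $N$ of the periods. By a small perturbation we may assume that $f$ is linear, in suitable charts, on small neighborhoods of $P$ and $Q$. Any given finite set of heteroclinic orbits can be restored afterwards (a3).

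Put $A=Df^N(p)$ and $B=Df^N(q)$. We may assume that their eigenvalues are simple, that the real ones are positive, and that only conjugate eigenvalues have equal moduli. Denote the moduli by
$$\alpha_1\leq\dots\leq\alpha_d \quad\text{for } A,\qquad \beta_1\leq\dots\leq\beta_d\quad\text{for } B .$$
In suitable bases $(e_i)$ and $(\he_i)$ we have
$$A^n=U_n\,\mathrm{diag}(\alpha_i^n),\qquad B^m=V_m\,\mathrm{diag}(\beta_i^m),$$
where $U_n$ and $V_m$ act by rotations on the planes of the non-real eigenvalues and fix the other basis vectors.

Let $E_{\leq i}$ and $E_{>i}$ be the spans of the $e_j$ with $j\leq i$ and $j>i$. Define $\hE_{\leq i}$ and $\hE_{>i}$ likewise. The local invariant manifolds are
$$W^s_{loc}(p)\subset E_{\leq s+k},\quad W^u_{loc}(p)\subset E_{>s+k},\quad W^s_{loc}(q)\subset\hE_{\leq s},\quad W^u_{loc}(q)\subset\hE_{>s}.$$
We write $\pr$ for the projection onto $\hE_{>s}$ along $\hE_{\leq s}$.

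The domains of the charts at $p$ and $q$ are taken to be products of balls in the eigenlines and eigenplanes. Then, if $z$ and $A^nz$ are in the chart, so are the intermediate iterates, and $f^{Nn}(z)=A^nz$. The same holds for $B$.

On an orbit from $Q$ to $P$, choose $x\in W^u_{loc}(q)$ and a later point $b\in W^s_{loc}(p)$. The iterate of $f$ sending $x$ to $b$, restricted to a small neighborhood of $x$, is the \emph{transition} $\psi$. In the same way, a fragile orbit gives a transition $\chi$ from $y\in W^u_{loc}(p)$ to $\bar y\in W^s_{loc}(q)$. By a1 we may assume
$$\psi(x+v)=b+Cv,\qquad \chi(y+v)=\bar y+Dv,$$
with $C$ and $D$ in any prescribed dense sets of matrices. Also by a1, each transition can be composed with a small translation, independently of the others and without changing $f$ near $P$ and $Q$. The translated transitions of a perturbation $g$ are denoted by $\psi_g$ and $\chi_g$.

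We always require that all minors of $D$ be nonzero. In particular,
\begin{equation}\label{iso}
\pr D:E_{>s}\to\hE_{>s}\quad\text{is an isomorphism.}
\end{equation}

A periodic point $r$ of $g$ has \emph{type $(n,m)$} if its orbit closes after following $\psi_g$, $A^n$, $\chi_g$ and $B^m$, in this order. Its return map is affine near $r$, with linear part
$$T=B^mDA^nC .$$
From now on we consider sequences of pairs $(n,m)$, with $n,m\to\infty$, along which $U_n$ and $V_m$ tend to the identity. We omit the index of the sequence. Limits are taken along it, and the constants in $\lesssim$ and $\asymp$ are uniform along it. Put
$$\mu_i=\alpha_i^n\beta_i^m,$$
and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $T$ in order of increasing modulus.

\begin{lema}\label{linear}
There is an open and dense set $\mathcal C$ of matrices, all with nonzero minors, such that the following holds for $C\in\mathcal C$ and every sequence as above.
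\begin{itemize}
\item[(a)] $|\lambda_i|\asymp\mu_i$ for every $i$.
\item[(b)] Suppose $\beta_i<\beta_{i+1}$, so that $\lambda_i/\lambda_{i+1}\to0$. Let $S^i$ and $F^i$ be the $T$-invariant subspaces associated with the first $i$ and the last $d-i$ eigenvalues. Then $F^i\to\hE_{>i}$, the angle between $S^i$ and $F^i$ is bounded away from zero, and
$$\|T|_{S^i}\|\lesssim\mu_i,\qquad \|T^{-1}|_{F^i}\|\lesssim\mu_{i+1}^{-1}.$$
\item[(c)] If in addition $\alpha_i<\alpha_{i+1}$, then $CS^i\to E_{\leq i}$.
\end{itemize}
\end{lema}

\begin{proof}
Let $j=d-i$ and $\nu_j=\mu_{i+1}\cdots\mu_d$. The exterior power $\Lambda^jA^n$, divided by $(\alpha_{i+1}\cdots\alpha_d)^n$, converges to a nonzero coordinate projection $\Pi_j$. Similarly $\Lambda^jB^m$ gives a projection $\hat\Pi_j$. Hence
$$\nu_j^{-1}\Lambda^jT\longrightarrow Y_j:=\hat\Pi_j(\Lambda^jD)\Pi_j(\Lambda^jC).$$
The entries of $\Lambda^jD$ are nonzero, so $\tr Y_j$ is a nontrivial linear combination of the minors of size $j$ of $C$. These minors are linearly independent polynomials. We let $\mathcal C$ be the set where all minors and all the traces $\tr Y_j$ are nonzero.

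For $C\in\mathcal C$, both the norm and the spectral radius of $\Lambda^jT$ are comparable to $\nu_j$. The spectral radius is $|\lambda_{i+1}\cdots\lambda_d|$, and (a) follows.

In the situation of (b), $\hat\Pi_j$ has rank one, with image $\Lambda^j\hE_{>i}$. So $Y_j$ has rank one and nonzero trace. The spectral projection of $\Lambda^jT$ for its largest eigenvalue therefore converges to $Y_j/\tr Y_j$. This projection is $\Lambda^j\Theta$, where $\Theta$ projects onto $F^i$ along $S^i$. Looking at the images gives $F^i\to\hE_{>i}$. The nonzero singular values of $\Theta$ are at least $1$ and their product is $\|\Lambda^j\Theta\|$. So $\Theta$ is bounded, which is the statement on the angle.

If $v\in S^i$ and $\omega\in\Lambda^jF^i$ are unit vectors, then
$$\|Tv\|\,\nu_j\lesssim\|Tv\wedge(\Lambda^jT)\omega\|\leq\|\Lambda^{j+1}T\|\lesssim\mu_i\nu_j .$$
The smallest singular value of $T|_{F^i}$ is at least $|\det T|_{F^i}|/\|\Lambda^{j-1}T\|\gtrsim\mu_{i+1}$. This proves (b).

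In the situation of (c), $\Pi_j$ also has rank one. The kernel of $Y_j$ is then defined by the decomposable $j$-form which annihilates $C^{-1}E_{\leq i}$. The kernel of $\Lambda^j\Theta$ is defined by the one which annihilates $S^i$. Convergence of the projections gives (c).
\end{proof}

We take $C\in\mathcal C$. The next lemma shows that the affine computations describe true orbits.

\begin{lema}\label{orbits}
\begin{itemize}
\item[(a)] If $v$ and $B^mDA^nv$ are bounded, then $A^nv\to0$.
\end{itemize}
Consider also diffeomorphisms $g$ obtained by translating the transitions by vectors tending to $0$. Suppose that $g$ has a periodic point $r$ of type $(n,m)$, with orbit $R$, such that
$$r\to x,\qquad z:=\psi_g(r)\to b,\qquad A^nz\to y .$$
Let $\beta_i<\beta_{i+1}$. Then, far enough along the sequence:
\begin{itemize}
\item[(b)] If $\mu_i\to0$, $v\in S^i$ and $v\to0$, then $r+v\in W^{ss}_i(R)$. If $\mu_{i+1}\to\infty$, $v\in F^i$ and $r+v$ is in the chart at $q$, then $r+v\in W^{uu}_{d-i}(R)$.
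\item[(c)] $W^{ss}_s(R)$ meets $W^u(Q)$ transversally.
\end{itemize}
\end{lema}

\begin{proof}
(a) The component of $A^nv$ in $E_{\leq s+k}$ tends to $0$ because $v$ is bounded. Also $\pr DA^nv\to0$, since it is the image of a bounded vector of $\hE_{>s}$ under $B^{-m}$. By \eqref{iso}, $\pr D$ is injective on $E_{>s+k}$. So the component of $A^nv$ in $E_{>s+k}$ tends to $0$ as well.

(b) Suppose that $v\to0$ and that $r+Tv$ is in the chart. Then $\psi_g(r+v)=z+Cv\to b$. By (a), $A^n(z+Cv)\to y$, so this point is in the domain of $\chi_g$. Its image tends to $\bar y$ and is sent by $B^m$ to $r+Tv$. By the choice of the charts, $r+v$ follows the itinerary of $r$ and returns at $r+Tv$.

By Lemma \ref{linear}(b), this applies uniformly in $l$ to the vectors $T^lv$, $l\geq0$, in the first case, and to $T^{-l}v$, $l\geq1$, in the second. These orbits converge to $r$ inside $r+S^i$ and $r+F^i$. Near $r$, those affine spaces are the local strong manifolds.

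(c) We have $\beta_s<1<\beta_{s+1}$ and $\mu_s\to0$. The space $S^s$ is uniformly transverse to $\hE_{>s}$, and $r\to x\in\hE_{>s}$. So $r+v\in W^u_{loc}(q)$ for some $v\in S^s$ with $v\to0$, and (b) applies.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{secstrong}

Let $(P,Q)$ be a strong cycle. After a small perturbation, $W^{ss}_s(P)$ and $W^u(Q)$ have a transverse intersection. We use that orbit to build an affine model, so that $b\in E_{\leq s}$.

\begin{lema}\label{accum}
In this model $Q$ has a transverse homoclinic orbit. Moreover, $x$ is a limit of points of $W^u_{loc}(q)\cap W^{ss}_s(P)$ different from $x$.
\end{lema}

\begin{proof}
By \eqref{iso}, the disc $\chi^{-1}(\hE_{\leq s})\subset W^s(Q)$ has the form $\{y+v+Lv\}$, where $v\in E_{\leq s}$ is small and $L:E_{\leq s}\to E_{>s}$ is linear. Its preimage by $A^n$ contains the graph
$$\{A^{-n}y+v+A^{-n}LA^nv\}$$
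over a fixed ball of $E_{\leq s}$ having $b$ in its interior. Since $\alpha_s<\alpha_{s+1}$, these graphs converge to that ball in the $C^1$ topology. So they cross $\psi(W^u_{loc}(q))$ transversally near $b$. This gives transverse homoclinic points of $Q$ in $W^u_{loc}(q)$ converging to $x$. They are different from $x$, because $x\in W^s(P)$.

By the inclination lemma, $W^{ss}_s(P)$ accumulates in the $C^1$ topology on compact discs of $W^s(Q)$. Hence each of these homoclinic points is a limit of points of $W^u_{loc}(q)\cap W^{ss}_s(P)$.
\end{proof}

When $k=1$, Theorem \ref{strong} follows from Lemma \ref{accum} and Theorem \ref{bdk}. Since being linked is an open condition, the general case follows by induction on $k$ from the next proposition.

\begin{prop}\label{step}
Let $(P,Q)$ be a strong cycle of $f$, of co-index $k\geq2$. There is $g$ arbitrarily close to $f$ with a saddle $R$ of index $s+1$ such that $R$ is linked to $Q_g$ and $(P_g,R)$ is a strong cycle.
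\end{prop}

The rest of the section proves this proposition.

\subsection{Two orbits on one strong unstable leaf}

We first reduce to the case where $Q$ has simple spectrum. By Lemma \ref{accum}, there are saddles $Q'$ of arbitrarily large period homoclinically related to $Q$. Theorem \ref{gourmelon}(b) makes the eigenvalues of one of them real, keeping the homoclinic relation and the two connections of the cycle. A further arbitrarily small perturbation near $Q'$ makes its spectrum simple.

By the inclination lemma, $W^u(Q')$ meets $W^{ss}_s(P)$ transversally. By a4 we can create a fragile orbit from $P$ to $Q'$. A saddle linked to $Q'$ is linked to $Q$ (a2), so we may replace $Q$ by $Q'$.

We now take an affine model for this cycle, in which $U_n$ and $V_m$ are the identity. Put $\alpha=\alpha_{s+1}<1$ and $\beta=\beta_{s+1}>1$. When choosing the model we arrange that $\log\alpha/\log\beta$ is irrational.

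\begin{lema}\label{twins}
After a small perturbation, there are two different orbits from $Q$ to $P$, with affine transitions $\psi:x\mapsto b$ and $\psi':x'\mapsto b'$ whose linear parts are in $\mathcal C$, such that:
\begin{itemize}
\item[(i)] $x$ and $x'$ have the same coordinate $c\neq0$ along $\he_{s+1}$, and so $x'-x\in\hE_{>s+1}$;
\item[(ii)] $b$ and $b'$ are in $E_{\leq s+1}$, and exactly one of them is in $E_{\leq s}$.
\end{itemize}
\end{lema}

\begin{proof}
Denote the transition of the model by $\psi_0:x_0\mapsto b_0\in E_{\leq s}$, and its linear part by $C_0$. Replacing $\psi_0$ by $\psi_0(\cdot-\xi)$, with $\xi\in\hE_{>s}$ small, we may assume that the $\he_{s+1}$-coordinate of $x_0$ is nonzero.

Since the minors of $C_0$ are nonzero, $\hE_{>s}\cap C_0^{-1}E_{\leq s+1}$ is a line $\ell$. It is contained neither in $\hE_{>s+1}$ nor in $C_0^{-1}E_{\leq s}$. So a small segment of $x_0+\ell$ around $x_0$ has the following properties. It is parametrized by the $\he_{s+1}$-coordinate, it is sent by $\psi_0$ into $E_{\leq s+1}$, and $x_0$ is its only point in $W^{ss}_s(P)$.

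By Lemma \ref{accum}, choose $x\neq x_0$ very close to $x_0$ in $W^u_{loc}(q)\cap W^{ss}_s(P)$. Let $x'$ be the point of the segment with the same $\he_{s+1}$-coordinate $c\neq0$. Then $x\neq x'$. The two points are on different orbits, because each return to $W^u_{loc}(q)$ changes the modulus of this coordinate by a fixed factor different from $1$.

Choose transitions for these two orbits, with $b\in E_{\leq s}$ and $b'\in E_{\leq s+1}$. By a1 we make them affine, with linear parts in $\mathcal C$. If $b'\in E_{\leq s}$, we translate $\psi'$ slightly in the direction of $e_{s+1}$.
\end{proof}

The conclusion of the lemma is symmetric in the two orbits. The transverse homoclinic orbit of $Q$ given by Lemma \ref{accum} persists under these perturbations, and under those of the next subsection.

\subsection{A weak periodic orbit}

\begin{lema}\label{weak}
There is a sequence of perturbations $g$, converging to the model, each with a periodic orbit $R$ whose period tends to infinity. Its eigenvalues satisfy
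$$\lambda_s\to0,\qquad|\lambda_{s+1}|\asymp1,\qquad|\lambda_{s+2}|\to\infty,$$
and it has the following connections:
\begin{itemize}
\item[(1)] $W^{ss}_s(R)$ meets $W^u(Q)$ transversally;
\item[(2)] $W^{uu}_{d-s-1}(R)$ meets $W^s(Q)$;
\item[(3)] $W^{uu}_{d-s-1}(R)$ meets $W^{ss}_{s+1}(P)$ transversally;
\item[(4)] the point $y\in W^u(P)$ lies in $W^{ss}_s(R)$ or in $W^s(Q)$.
\end{itemize}
\end{lema}

\begin{proof}
\emph{Choice of the times.} Write $b-b'=w+\sigma e_{s+1}$, with $w\in E_{\leq s}$ and $\sigma\neq0$. By \eqref{iso}, there is $h\in E_{>s}$ with $\pr Dh=c\,\he_{s+1}$. Its coordinate $h^{s+1}$ along $e_{s+1}$ is nonzero. Otherwise $h$ would be a nonzero vector of $E_{>s+1}$ sent by $D$ into $\hE_{\leq s+1}$, and a minor of $D$ would vanish.

Put $\kappa=\sigma/h^{s+1}$. Exchanging the two orbits of Lemma \ref{twins} changes the sign of $\sigma$ and leaves $h$ unchanged, so we may assume $\kappa>0$. As $\log\alpha/\log\beta$ is irrational, there is a sequence $(n,m)$, with $n,m\to\infty$, such that
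$$\alpha^{-n}\beta^{-m}\to\kappa .$$
Then $\mu_s\to0$, $\mu_{s+1}\asymp1$ and $\mu_{s+2}\to\infty$. We use Lemma \ref{linear} for the linear part $C$ of $\psi$.

\emph{The displacement between the two orbits.} Define $\tilde h\in E_{>s}$ by
$$\pr D\tilde h=\alpha^{-n}\big(B^{-m}x-\pr DA^nw\big).$$
The right hand side tends to $\kappa c\,\he_{s+1}$, so $\tilde h\to\kappa h$. The vector $u=A^nw+\alpha^n\tilde h$ satisfies
\begin{equation}\label{displ}
\pr Du=B^{-m}x,\qquad u\to0,\qquad A^{-n}u\to w+\kappa h^{s+1}e_{s+1}=b-b'.
\end{equation}

\emph{The entry points.} We choose points $z,z'$ in the chart at $p$ such that
\begin{equation}\label{entry}
z-z'=A^{-n}u,\qquad z\to b,\qquad z'\to b',\qquad A^nz\to y,\qquad A^nz'\to y .
\end{equation}
By \eqref{displ}, it is enough to choose one of them with the required limits. We use this freedom to keep the fragile orbit.

\emph{Case 1: $b\in E_{\leq s}$.} By Lemma \ref{linear}(c) there is $v\in CS^s$ with $v\to b$. We have $B^mDA^nv=TC^{-1}v\to0$, so $A^nv\to0$ by Lemma \ref{orbits}(a). We set $z=v+A^{-n}y$.

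\emph{Case 2: $b'\in E_{\leq s}$.} Let $h'\in E_{>s}$ be given by $\pr Dh'=\pr DA^nb'$. Then $\|h'\|\lesssim\alpha_s^n$, and so $A^{-n}h'\to0$. The vector $v=b'-A^{-n}h'$ satisfies $v\to b'$, $A^nv\to0$ and $\pr DA^nv=0$. We set $z'=v+A^{-n}y$.

\emph{Closing the orbit.} Translate $\chi$ by the vector
$$t=-\pr D(A^nz'-y),$$
which tends to $0$. Then $\chi_g(A^nz')\in W^s_{loc}(q)$. By \eqref{displ} and \eqref{entry}, $\pr\chi_g(A^nz)=B^{-m}x$. It follows that
$$r:=B^m\chi_g(A^nz)\to x .$$
Translate $\psi$ so that $\psi_g(r)=z$. This translation tends to $0$ too. Now $r$ is periodic of type $(n,m)$, and we call its orbit $R$. Lemma \ref{linear}(a) gives the estimates on the eigenvalues, and Lemma \ref{orbits}(c) gives (1).

\emph{Connection (2).} Since $F^{s+1}\to\hE_{>s+1}$, there is $v_1\in F^{s+1}$ with $v_1\to x'-x$. By Lemma \ref{orbits}(b), $r+v_1\in W^{uu}_{d-s-1}(R)$. As $r+v_1\to x'$ and $z'\to b'$, a translation of $\psi'$ tending to $0$ gives $\psi'_g(r+v_1)=z'$. The point $z'$ then follows $A^n$ and $\chi_g$ into $W^s_{loc}(q)$. Every other piece of orbit used in this proof follows only $\psi$, $\chi$ and the linear maps, so it is not affected by this last translation.

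\emph{Connection (3).} The spaces $CF^{s+1}$ converge to $C\hE_{>s+1}$, which is a complement of $E_{\leq s+1}$. Also $z\to b\in E_{\leq s+1}$. So there is $v_2\in F^{s+1}$, with $v_2\to0$, such that
$$\psi_g(r+v_2)=z+Cv_2\in E_{\leq s+1}.$$
This is a transverse intersection of $W^{uu}_{d-s-1}(R)$ with $W^{ss}_{s+1}(P)$.

\emph{Connection (4).} In Case 2 we have $t=0$, so $y$ is still in $W^s(Q)$. In Case 1 we have $y=A^nz-A^nv$, and therefore
$$B^m\chi_g(y)=r-TC^{-1}v .$$
The vector $TC^{-1}v$ belongs to $S^s$ and tends to $0$. By Lemma \ref{orbits}(b), $y\in W^{ss}_s(R)$.
\end{proof}

\subsection{End of the proof of Proposition \ref{step}}

Take $g$ and $R$ from Lemma \ref{weak}, and let $\pi$ be the period of $R$. Define $\gamma$ by $e^{\gamma}|\lambda_{s+1}|=1/2$. The number $\gamma$ is bounded along the sequence. Consider the path of cocycles over $R$ given by
$$\mathcal A_\theta=e^{\theta\gamma/\pi}Dg,\qquad\theta\in[0,1].$$
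Its diameter tends to $0$. It multiplies all the eigenvalues by the same bounded factor $e^{\theta\gamma}$. Since $\lambda_s\to0$ and $|\lambda_{s+2}|\to\infty$, the strong stable direction of dimension $s$ and the strong unstable direction of dimension $d-s-1$ exist along the whole path.

By Theorem \ref{gourmelon}(a), a perturbation whose size tends to $0$ turns $R$ into a saddle of index $s+1$. It preserves the connections (1)--(4) and the homoclinic orbit of $Q$. For the new diffeomorphism,
$$W^u(R)=W^{uu}_{d-s-1}(R),\qquad W^s(R)\supset W^{ss}_s(R).$$
By (1) and (2), $(R,Q)$ is a cycle of co-index one.

Let $\Gamma$ be the union of $Q$, $R$, the orbits given by (1) and (2), and the homoclinic orbit of $Q$. This compact set does not contain $y$, whose backward orbit tends to $P$. Choose a ball around $y$ and a neighborhood $V$ of $\Gamma$ with disjoint closures.

Theorem \ref{bdk} gives an arbitrarily small perturbation for which $R$ and $Q$ are linked. It may break connection (4). By a3 we restore (4) with a perturbation that changes the map only in the ball around $y$, and is as small as we wish if the previous one is small enough. This does not change the map on $V$, so $R$ and $Q$ are still linked. The transverse connections (1) and (3) persist.

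If the restored orbit ends at $R$, it is a fragile orbit from $P$ to $R$. If it ends at $Q$, we use (1) and a4 to obtain such an orbit by one more perturbation. That perturbation is arbitrarily small, so it keeps the link and connection (3).

Finally, $P$ still has simple spectrum, and (3) says that $W^{ss}_{s+1}(P)$ meets $W^u(R)$. Hence $(P,R)$ is a strong cycle. This proves Proposition \ref{step}, and with it Theorem \ref{strong}. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

By Theorem \ref{strong} and a2, it is enough to prove the following.

\begin{prop}\label{makestrong}
Let $(P,Q)$ be a cycle of $f$ with two fragile orbits. There is $g$ arbitrarily close to $f$ with a saddle $P'$, homoclinically related to $P_g$, such that $(P',Q_g)$ is a strong cycle.
\end{prop}

\begin{proof}
Build an affine model from an orbit going from $Q$ to $P$ and from the first fragile orbit. Here $A$ and $B$ may have non-real eigenvalues. The translations below are supported away from the closure of the second fragile orbit, so that orbit is kept.

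We choose $C\in\mathcal C$ such that, for every $m$, the space $CB^mDE_{>s+k}$ is transverse to $E_{\leq s+k}$. This is a countable family of open and dense conditions on $C$.

Let $m$ tend to infinity along a sequence with $V_m\to\mathrm{Id}$. Define $g_m$ by the translations
$$\chi_{g_m}=\chi+B^{-m}x,\qquad \psi_{g_m}=\psi-CB^m\bar y .$$
Both tend to $0$. The orbit of $y$ passes through $\bar y+B^{-m}x$, then through $x+B^m\bar y$, and then through $b$. So $y$ is a homoclinic point of $P$ for $g_m$, and it is transverse by the choice of $C$.

Fix $m$. By the Birkhoff--Smale theorem, for every large $n$ the map $g_m$ has a periodic point $r$ of type $(n,m)$ whose orbit is homoclinically related to $P$. As $n\to\infty$ we have $r\to x+B^m\bar y$, $\psi_{g_m}(r)\to b$ and $A^n\psi_{g_m}(r)\to y$. Choose $n=n(m)\geq m$ so that:
\begin{itemize}
\item[-] these three points are within $1/m$ of their limits;
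\item[-] $\|U_n-\mathrm{Id}\|<1/m$;
\item[-] the period of $r$ is large enough for Theorem \ref{gourmelon}(b) to apply to $g_m$ with $\delta=1/m$.
\end{itemize}
Let $P'$ be the orbit of $r$. The sequence $(n(m),m)$ satisfies the hypotheses of Lemma \ref{orbits}. So, for large $m$, the manifold $W^{ss}_s(P')$ exists and meets $W^u(Q)$ transversally.

Theorem \ref{gourmelon}(b) makes the eigenvalues of $P'$ real. It preserves this intersection, the homoclinic relation with $P$, and the second fragile orbit. A further arbitrarily small perturbation near $P'$ makes the spectrum simple. It does not touch the second fragile orbit, and the transverse intersections persist. Finally, a4 turns that orbit into a fragile orbit from $P'$ to $Q$, by an arbitrarily small perturbation. The cycle $(P',Q)$ is strong.
\end{proof}

\section*{Appendix A. Some standard perturbations}

The following facts are well known; see for instance \cite{BD,BDK}.

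\begin{itemize}
\item[a1)] \emph{Changing a transition.} Consider finitely many different heteroclinic orbits between $P$ and $Q$. Each transition passes through a point outside the small neighborhoods of $P$ and $Q$ where $f$ is linear. A small ball around that point contains no other point of these orbits.

By an arbitrarily small perturbation in that ball, the transition can be made affine near its base point, with the same value there and with linear part in any given dense set. Once this is done and the domains are fixed, the transition can be composed with any small translation. The size of that perturbation tends to $0$ with the translation.

\item[a2)] \emph{Open conditions.} Transverse intersections of invariant manifolds, including strong ones, persist under small perturbations. So does the property of being linked. If $R$ is linked to $Q'$ and $Q'$ is homoclinically related to $Q$, then $R$ is linked to $Q$. Indeed, the basic set containing $Q'$ is contained in a larger one which contains $Q$.

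\item[a3)] \emph{Restoring a connection.} Let $y$ be a heteroclinic point between two different saddles of $f$, and fix a small ball around $y$. If $g$ is close to $f$, the two invariant manifolds for $g$ contain points close to $y$ whose relevant half-orbits stay outside the ball. Composing $g$ with a diffeomorphism supported in the ball restores the connection. The size of this correction tends to $0$ as $g\to f$.

\item[a4)] \emph{Moving a connection.} Let $P\neq Q$ and $y\in W^u(P)\cap W^s(Q)$. Suppose that $P'=P$ or that $W^u(P')$ meets $W^s(P)$ transversally. Suppose also that $Q'=Q$ or that $W^s(Q')$ meets $W^u(Q)$ transversally. Then an arbitrarily small perturbation makes $W^u(P')$ meet $W^s(Q')$.

Indeed, by the inclination lemma, $y$ is a limit of points of $W^u(P')$ whose past avoids a fixed ball around $y$. It is also a limit of points of $W^s(Q')$ whose future avoids that ball. One then argues as in a3.

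\item[a5)] \emph{Connecting lemma} \cite{Ha,WX}. Let $z$ be a non-periodic point of $\overline{W^u(P)}\cap\overline{W^s(Q)}$, and let $\mathcal U$ be a neighborhood of $f$. There is a finite segment of the orbit of $z$ with the following property. For every neighborhood $W$ of that segment, some $g\in\mathcal U$, equal to $f$ outside $W$, has an orbit in $W^u(P)\cap W^s(Q)$ which meets $W$.
\end{itemize}

\end{document}
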